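\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,eucal}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\claim}[2]{\par\vskip 4pt\noindent\textsc{Claim #1:} \textit{#2}\par\vskip 4pt}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\K}{\mathcal K}
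\newcommand{\sP}{\mathcal P}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\Free}{Free}

\title[The Kadison--Singer Problem for $C^*$-Diagonals]{The Kadison--Singer Problem for Nuclear $C^*$-Diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the paving theorem of Marcus, Spielman and Srivastava to every separable nuclear $C^*$-diagonal $(A,D)$ whose spectrum has finite covering dimension $d$: each self-adjoint contraction with zero expectation can be paved to within $\eps$ by $(d+1)\lceil 20\eps^{-2}\rceil$ open sets. As a consequence, every pure state of the multiplier algebra $M(D)$ extends uniquely to $M(A)$.

Conversely, when $(A,D)$ is a stabilization, or $A$ is simple and non-unital, uniqueness of these extensions forces the spectrum to be finite dimensional. This settles the multiplier algebra case of a problem of Pitts for such nuclear diagonals.

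Nuclearity cannot be omitted. The free group has a free action on the Cantor set for which uniform paving fails, even when Borel sets are allowed.
\end{abstract}
\maketitle

\section{Introduction}

A maximal abelian subalgebra $D$ of a $C^*$-algebra $A$ may be regarded as a system of coordinates for $A$, and a basic test of these coordinates is whether a pure state of $D$ determines a state of $A$. Kadison and Singer~\cite{KS} asked this for $\ell^\infty\subseteq\mathcal B(\ell^2)$. Marcus, Spielman and Srivastava~\cite{MSS} gave an affirmative answer by proving that matrices with zero diagonal can be paved, using a number of blocks which does not depend on their size.

The inclusion $\ell^\infty\subseteq\mathcal B(\ell^2)$ is obtained by passing to multipliers in $c_0\subseteq\K$, and the latter is the simplest non-unital example of the following notion, due to Kumjian~\cite{Ku}.

\begin{definition}
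An inclusion $(A,D)$, with $D$ abelian, is \textit{regular} if its \textit{normalizers}, the elements $n\in A$ with $nDn^*\cup n^*Dn\subseteq D$, span a dense subspace of $A$. It has the \textit{extension property} if each pure state of $D$ has exactly one extension to a state of $A$. A \textit{$C^*$-diagonal} is a regular inclusion with the extension property such that $D$ is maximal abelian and is the range of a faithful conditional expectation $E$.
\end{definition}

For a $C^*$-diagonal, $D$ contains an approximate unit for $A$, and $M(D)$ is maximal abelian in $M(A)$; see \cite[Theorem~2.6 and Corollary~2.4]{Pi}. In \cite[Problem~3.9]{Pi}, Pitts asks for conditions under which $(B,B\cap M(D))$ is regular or has the extension property, where $B$ is unital and contains $A$ as an essential ideal. We study the largest such algebra, $B=M(A)$, for which the problem generalizes that of Kadison and Singer.

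Our central result is Theorem~\ref{paving}. It says that if $A$ is separable and nuclear and $\dim\hat D=d<\infty$, then self-adjoint contractions in $\ker E$ can be $\eps$-paved by $(d+1)\lceil 20\eps^{-2}\rceil$ open subsets of $\hat D$. The bound depends on nothing else, and its order in each of $d$ and $\eps$ is optimal. Thus the same $\lceil 20\eps^{-2}\rceil$ suffices as a number of projections for every free action of every countable amenable group on the Cantor set.

We then show that dimension is a genuine obstruction. Together these results give Theorem~\ref{main}: if $A$ is nuclear and the orbits in $\hat D$ are large at infinity, then $(M(A),M(D))$ has the extension property \textit{if and only if} $\hat D$ is finite dimensional outside a compact set. In particular, for any separable nuclear $C^*$-diagonal,
\[
(M(A\otimes\K),M(D\otimes c_0))\text{ has the extension property}\iff\dim\hat D<\infty .
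\]
The case $A=\bbC$ is the theorem of~\cite{MSS}. We also show that these multiplier inclusions are never regular, and we settle the test case proposed at the end of~\cite{Pi} for second countable groups. Finally, Theorem~\ref{free} shows that the positive results fail without nuclearity, even when $\dim\hat D=0$. We do not classify the non-nuclear diagonals with uniform paving, nor the infinite dimensional ones with bounded orbits.

The theorem of~\cite{MSS} paves each orbit separately. The difficulty is to make the pavings vary continuously, since the color it assigns to a point depends on the entire orbit. If the groupoid of $(A,D)$ has finite dynamic asymptotic dimension~\cite{GWY}, one can split $\hat D$ into finitely many pieces with finite orbits and give each its own colors. The count then depends on that dimension, which is infinite for many amenable groupoids. Instead, we keep a positivity certificate on each member of an overlapping family of finite windows. The windows may disagree about the best color for a point. However, what a color costs a window is a single diagonal entry, and amenability shows that only the average of these entries matters. So the windows can lend to one another, and no loss accumulates as points are colored.

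The certificates are built from mixed determinants~\cite{BB}, used to control both ends of the spectrum as in the work of Ravichandran and Srivastava~\cite{RS}. The lending step is an analogue of the splitting of a positive matrix with chordal sparsity pattern~\cite{AHMR}, and coloring one sparse set at a time is a standard device from~\cite{KST}. Amenability has recently been applied to continuous matching and tiling problems in~\cite{ET,GL}; we do not use those results. Paving in von Neumann algebras was studied by Popa and Vaes~\cite{PV}, whose strong-operator paving conjecture is proved in~\cite{OAI}. There the partitions are measurable and a small projection may be discarded, and Theorem~\ref{free} shows that discarding is unavoidable even for Borel partitions. The appearance of dimension has a precedent in van Douwen's work on extending fixed-point free maps to $\beta X$~\cite{vD}.

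\vskip 4pt
The rest of this section fixes notation and records two preliminary results. From now on, $(A,D)$ is a \textit{separable} $C^*$-diagonal and $X=\hat D$. By~\cite{Ku,Re}, there is an equivalence relation $G$ on $X$, topologized as a second countable, locally compact, Hausdorff \'etale groupoid, and a Fell line bundle over $G$, such that $A$ is the reduced completion of the algebra $A_c$ of compactly supported continuous sections. We write elements of $G$ as pairs $(y,w)$, with source $w$, and identify $X$ with the diagonal, which is clopen in $G$. An open bisection is the graph $\{(\theta(w),w)\}$ of a homeomorphism $\theta$ between open subsets of $X$; we also call $\theta$ a \textit{bisection}.

Taking one regular representation for each orbit, we represent $M(A)$ faithfully on $\ell^2(X)$, with $M(D)=C_b(X)$ acting by multiplication. The matrix entry $a(y,z)$ of $a\in M(A)$ vanishes unless $(y,z)\in G$. The matrix is determined up to conjugation by a diagonal unitary, and nothing below depends on this choice. The formula $E(a)(y)=a(y,y)$ extends $E$ to a conditional expectation of $M(A)$ onto $M(D)$. For $S\subseteq X$, let $a[S]$ be the compression of $a$ to $\ell^2(S)$. We use the same notation for principal submatrices in general.

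\begin{definition}
An element $a\in M(A)$ is \textit{$(r,\eps)$-pavable} if $X$ is covered by open sets $U_1,\dots,U_r$ with $\norm{a[U_c]}\le\eps$ for each $c$.
\end{definition}

In this case a partition of unity gives positive $e_1,\dots,e_r\in M(D)$ with $\sum e_c^2=1$ and $\norm{\sum e_cae_c}\le\eps$. When $\dim X=0$, the $e_c$ may be taken to be projections. The following criterion is essentially due to Anderson~\cite{An}.

\begin{fact}\label{anderson}
$(M(A),M(D))$ has the extension property if and only if, for each self-adjoint $a\in M(A)$ with $E(a)=0$ and each $\eps>0$, there is $r$ such that $a$ is $(r,\eps)$-pavable.
\end{fact}

\begin{proof}
Let $\rho$ be a state extending $\omega\in\beta X$, and suppose $U_1,\dots,U_r$ pave $a$ to within $\eps$. If $(g_c)$ is a subordinate partition of unity, then $\omega(g_c)>0$ for some $c$. The function $e=\min(1,g_c/\omega(g_c))$ vanishes off $U_c$ and $\omega(e)=1$. As $M(D)$ lies in the multiplicative domain of $\rho$, we get $|\rho(a)|=|\rho(eae)|\le\eps$. So the paving condition implies $\rho=\omega\circ E$.

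Now assume the extension property, and fix $a$, $\eps$ and $\omega$. Suppose $\norm{a[U\cap X]}>\eps$ for every open neighborhood $U$ of $\omega$ in $\beta X$. Choose unit vectors $\zeta_U\in\ell^2(U\cap X)$ with $|\ip{a\zeta_U,\zeta_U}|>\eps$. A cluster point of the associated vector states extends $\omega$ and does not vanish at $a$, so it differs from $\omega\circ E$. This is a contradiction, and compactness of $\beta X$ finishes the proof.
\end{proof}

We need the following theorems on separable metrizable spaces, for which covering and inductive dimension agree; see~\cite[Chapter~1]{En}.
\begin{itemize}
\item[(D1)] A countable union of closed subsets of dimension at most $d$ has dimension at most $d$.
\item[(D2)] If $Z\subseteq X$ and $\dim Z\le0$, the open sets whose boundary misses $Z$ form a base for $X$.
\item[(D3)] If $\dim V\ge N$, there are $N$ pairs $(A_k,B_k)$ of disjoint closed subsets of $V$ such that $\bigcap_kL_k\neq\emptyset$ whenever each $L_k$ is a closed set separating $A_k$ from $B_k$.
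\end{itemize}

\begin{lemma}\label{layers}
An open set $Y\subseteq X$ with $\dim Y\le d$ is contained in the union of $d+1$ invariant sets of dimension at most $0$.
\end{lemma}

\begin{proof}
Write $G$ as a countable union of compact subsets of open bisections. These are graphs of homeomorphisms $\theta_l$ between compact subsets of $X$. By (D1), the saturation of $Y$ has dimension at most $d$. So it suffices to treat an arbitrary invariant set $Y$, and we induct on $d$.

If $d\ge1$, then $Y$ has a countable base whose relative boundaries $F_k$ have dimension at most $d-1$. The sets $\theta_l(F_k\cap\operatorname{dom}\theta_l)$ are closed in $Y$. Their union $Y'$ is invariant, and $\dim Y'\le d-1$ by (D1). The invariant set $Y\setminus Y'$ has a base of relatively clopen sets, so it has dimension at most $0$.
\end{proof}

\section{A Paving Theorem for Nuclear Diagonals}

We begin with three lemmas about matrices, which rest on the following results.

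\begin{theorem}[{\cite[Theorem~4.1, Corollary~4.4 and Theorem~5.1]{MSS}}]\label{mss}
Let $x_1,\dots,x_n$ be independent, finitely supported random vectors in $\bbC^m$. The polynomial $\bbE\det(z-\sum x_ix_i^*)$ has only real roots. If $\sum\bbE\,x_ix_i^*=1$ and $\bbE\norm{x_i}^2\le\alpha$ for all $i$, then its roots are at most $(1+\sqrt\alpha)^2$.
\end{theorem}

\begin{theorem}[G\aa rding~\cite{Ga}]\label{garding}
Let $h$ be a real homogeneous polynomial on a real vector space, with $h(I)>0$ for some vector $I$. Suppose $z\mapsto h(zI+B)$ has only real roots for every $B$. Then $\{B:h(zI+B)>0\text{ for all }z\ge0\}$ is open and convex, and it is the connected component of $\{h\neq0\}$ containing $I$.
\end{theorem}

Fix $r\in\bbN$ and put $J=\{1,\dots,r\}\times\{1,-1\}$. A \textit{partial coloring} of a set $V$ is a map $\sigma:V\to\{0,1,\dots,r\}$, where the value $0$ means uncolored. Let $V$ be finite. Choose $\tau(v)\in J$ independently for $v\in V$, uniformly in $J$ if $\sigma(v)=0$, and uniformly in $\{\sigma(v)\}\times\{1,-1\}$ otherwise. For a tuple $B=(B_j)_{j\in J}$ of Hermitian matrices indexed by $V$, define
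\[
h_\sigma(B)=\bbE\prod_{j\in J}\det B_j[\tau^{-1}(j)] ,
\]
with empty determinants equal to $1$. This polynomial is homogeneous of degree $|V|$, and $h_\sigma(I)=1$ for the tuple $I$ of identity matrices.

Choose $b\in\bbR$ so that each $b+B_j$ is the Gram matrix of vectors $(x_{v,j})_{v\in V}$ in a finite dimensional Hilbert space $H_j$. Put $x_v=x_{v,\tau(v)}\in H=\bigoplus_jH_j$. The Gram matrix of $(x_v)$ is $\bigoplus_j(b+B_j)[\tau^{-1}(j)]$, so
\begin{equation}\label{gram}
z^{|V|}\,\bbE\det\Big(z-\sum_vx_vx_v^*\Big)=z^{\dim H}\,h_\sigma\big((z-b)I-B\big).
\end{equation}
By Theorem~\ref{mss}, $h_\sigma$ satisfies the hypothesis of Theorem~\ref{garding}. Write $\sP_\sigma$ for the resulting open convex set. It has three further properties.
\begin{enumerate}
\item[(P1)] Conjugating each $B_j$ by a diagonal unitary, which may depend on $j$, preserves $h_\sigma$ and fixes $I$. Hence it preserves $\sP_\sigma$.
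\item[(P2)] If $\Delta$ is a positive invertible diagonal matrix, then $h_\sigma(\Delta B\Delta)=(\det\Delta)^2h_\sigma(B)$. Such matrices form a connected group, so $\Delta\sP_\sigma\Delta=\sP_\sigma$.
\item[(P3)] If $B\in\sP_\sigma$ and $S\subseteq V$, then $B[S]\in\sP_{\sigma|S}$.
\end{enumerate}
To see (P3), average $B$ with its conjugate by $1_S-1_{V\setminus S}$ to get $B[S]\oplus B[V\setminus S]\in\sP_\sigma$. For this tuple, $h_\sigma(zI+\,\cdot\,)$ is the product of the monic polynomials associated with the two summands. Neither factor can have a root in $[0,\infty)$.

\begin{definition}
Let $T$ be a Hermitian matrix indexed by $V$ with zero diagonal, and let $t:V\to\bbR$. The pair $(T,t)$ is \textit{$\sigma$-positive} if the tuple given by $B_{(c,\nu)}=\diag(t)-\nu T$ belongs to $\sP_\sigma$. We write $h_\sigma(T,t)$ for the value of $h_\sigma$ at this tuple.
\end{definition}

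The next two lemmas describe the two extremes, where no point is colored and where all points under consideration have the same color. They are variants of estimates in~\cite{RS}.

\begin{lemma}\label{start}
If $\norm T\le1$ and $\lambda>2/\sqrt r+1/r$, then $(T,\lambda)$ is $\sigma$-positive for $\sigma\equiv0$.
\end{lemma}

\begin{proof}
The matrix $\left(\begin{smallmatrix}T&\sqrt{1-T^2}\\ \sqrt{1-T^2}&-T\end{smallmatrix}\right)$ is a self-adjoint unitary with zero diagonal. So by (P3) we may assume $T^2=1$. Then $Q_\nu=(1+\nu T)/2$ is a projection whose diagonal entries equal $1/2$. Let $H_{(c,\nu)}$ be a copy of its range, and put $x_{v,(c,\nu)}=\sqrt{2r}\,Q_\nu\delta_v$. These vectors have Gram matrix $r+r\nu T$. Moreover $\norm{x_v}^2=r$ and $\sum_v\bbE\,x_vx_v^*=1$. By Theorem~\ref{mss}, \eqref{gram} and homogeneity, every root $u$ of the monic polynomial $u\mapsto h_\sigma(T,u)$ satisfies $r(1+u)\le(1+\sqrt r)^2$. That is, $u\le2/\sqrt r+1/r$.
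\end{proof}

\begin{lemma}\label{finish}
If $(T,t)$ is $\sigma$-positive and $1\le c\le r$, then the compressions of $\diag(t)\pm T/2$ to $\sigma^{-1}(c)$ are positive definite.
\end{lemma}

\begin{proof}
By (P3) we may assume $\sigma\equiv c$. Average $B_{(c,-1)}$ over conjugation by all diagonal sign matrices. By (P1) and convexity, the tuple stays in $\sP_\sigma$ when $B_{(c,-1)}$ is replaced with $\diag(t)$. Hence for $z\ge0$,
\[
0<2^{-|V|}\sum_{S\subseteq V}\det\big((z+\diag(t)-T)[S]\big)\prod_{v\notin S}(z+t(v))=\det\big(z+\diag(t)-T/2\big).
\]
So $\diag(t)-T/2$ is positive definite. The other sign is symmetric.
\end{proof}

The third lemma assigns a price to each way of coloring one more point.

\begin{lemma}\label{step}
Suppose $(T,t)$ is $\sigma$-positive and $\sigma(v)=0$. Let $\sigma_c$ be obtained from $\sigma$ by giving $v$ the color $c$, and let $t_u$ be obtained from $t$ by changing its value at $v$ to $u$. There are real numbers $m_1,\dots,m_r$ such that
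\begin{enumerate}
\item $\frac1r\sum_cm_c<t(v)$, and
\item $(T,t_u)$ is $\sigma_c$-positive whenever $u>m_c$.
\end{enumerate}
For fixed $V$, $\sigma$ and $v$, the numbers $m_c$ depend continuously on $(T,t)$, and are unchanged when $T$ is conjugated by a diagonal unitary.
\end{lemma}

\begin{proof}
Put $V'=V\setminus\{v\}$ and $q=h_{\sigma|V'}(T[V'],t|_{V'})$. By (P3), $q>0$. For each $\tau$, the point $v$ lies in exactly one of the sets $\tau^{-1}(j)$. Hence $u\mapsto h_{\sigma_c}(T,t_u)$ is affine with slope $q$, and we define $m_c$ by
\[
h_{\sigma_c}(T,t_u)=(u-m_c)\,q .
\]
The last assertion of the lemma is clear from this formula. Since $h_\sigma=\frac1r\sum_ch_{\sigma_c}$ and $h_\sigma(T,t)>0$, we obtain (1).

Let $B(u)$ be the tuple associated with $(T,t_u)$. For $u>0$, let $\Delta_u$ be diagonal, with entry $u^{-1/2}$ at $v$ and $1$ elsewhere. As $u\to\infty$, the tuple $\Delta_uB(u)\Delta_u$ converges to $B(0)[V']\oplus1$, which lies in $\sP_{\sigma_c}$ by (P3) and the factorization used to prove it. This set is open, so (P2) gives $B(u)\in\sP_{\sigma_c}$ for large $u$. Now $h_{\sigma_c}$ does not vanish on the connected set $\{B(u):u>m_c\}$, and $\sP_{\sigma_c}$ is a component of $\{h_{\sigma_c}\neq0\}$. This proves (2).
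\end{proof}

We return to $C^*$-diagonals. If $A$ is nuclear, then $G$ is amenable~\cite[Theorem~5.4]{Ta}. We use amenability in the following form, which is \cite[Definition~5.6.13]{BO} after normalizing. For compact sets $C\subseteq G$ and $L\subseteq X$, and $\eta>0$, there is a non-negative $\mu\in C_c(G)$ with
\begin{equation}\label{amen}
\sum_w\mu(y,w)=1\quad(y\in L)\qquad\text{and}\qquad\sum_w|\mu(y,w)-\mu(z,w)|\le\eta\quad((y,z)\in C).
\end{equation}

\begin{proposition}\label{zero}
Suppose $A$ is nuclear and $Z\subseteq X$ is invariant with $\dim Z\le0$. Let $0<\eps\le1$ and $r=\lceil20\eps^{-2}\rceil$. If $a\in A$ is a self-adjoint contraction with $E(a)=0$, there are open sets $U_1,\dots,U_r\subseteq X$ which cover $Z$ and satisfy $\norm{a[U_c]}\le\eps$.
\end{proposition}

\begin{proof}
We have $4/\sqrt r+2/r\le(4/\sqrt{20}+1/10)\eps<\eps$, and $a$ is a norm limit of self-adjoint contractions in $A_c\cap\ker E$. So it suffices to take $a\in A_c$, fix any $\lambda>2/\sqrt r+1/r$ and $\eta>0$, and find open sets covering $Z$ with
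\begin{equation}\label{goal}
\norm{a[U_c]}\le2\lambda+\eta\norm a_1,\qquad\text{where }\norm a_1:=\sup_y\sum_z|a(y,z)|<\infty .
\end{equation}
Let $C\subseteq G$ be the support of $a$, let $F\subseteq X$ be the compact set of endpoints of elements of $C$, and let $L$ be a compact neighborhood of $F$. Choose $\mu$ as in~\eqref{amen}.

Call a subset of $X$ \textit{$Z$-clopen} if its boundary misses $Z$. These sets form a Boolean algebra. By (D2), $\supp\mu$ is covered by finitely many sets $\{(\theta(w),w):w\in O\}$, where $\theta$ is a bisection and $O$ is open and $Z$-clopen, with compact closure in the domain of $\theta$. Let $W$ be their union. It is open and relatively compact in $G$. Since $Z$ is invariant, no element of $\partial W$ has an endpoint in $Z$. The finite sets
\[
W_w=\{y:(y,w)\in W\}\qquad(w\in X)
\]
will be called \textit{windows}.

\claim{1}{Let $w\in Z$, let $W_w=\{y_1,\dots,y_n\}$, and let $\theta_k$ be bisections with $\theta_k(w)=y_k$. For $w'$ near $w$, the window $W_{w'}$ consists of the $n$ distinct points $\theta_k(w')$, and in suitable bases the matrix $a[W_{w'}]$ depends continuously on $w'$. The description of windows also holds with $W^{-1}$ in place of $W$.}

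As $W$ is open, the points $\theta_k(w')$ lie in $W_{w'}$ for $w'$ near $w$, and they are distinct. Suppose there were $\gamma_l\in W$, outside the graphs of all the $\theta_k$, with sources converging to $w$. A subsequence converges to some $\gamma\in\overline W$ with source $w$. Since $\gamma\notin\partial W$, we have $\gamma=(y_k,w)$ for some $k$. But the graph of $\theta_k$ is open, a contradiction. The same argument applies to $W^{-1}$. Trivializing the line bundle near each $(y_k,w)$ gives the required bases, and proves Claim~1.

\vskip 4pt
The set $\overline W\,\overline W^{-1}\setminus X$ is compact in $G$, and its image in $X\times X$ misses the diagonal. Hence each point of $X$ has a neighborhood meeting every window in at most one point. Cover $F$ by finitely many open $Z$-clopen subsets of $L$ with this property, and disjointify. We obtain disjoint $Z$-clopen sets $X_1,\dots,X_N\subseteq L$ covering $F$, each of which meets every window in at most one point.

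\claim{2}{For $0\le i\le N$, there are a partial coloring $\sigma_i$ of $X$ and a function $t_i:W\to\bbR$ such that:
\begin{itemize}
\item[(a)] $\sigma_i(y)\neq0$ exactly when $y\in X_1\cup\dots\cup X_i$, and $t_i(y,w)=\lambda$ when $\sigma_i(y)=0$;
\item[(b)] $\sum_w\mu(y,w)\,t_i(y,w)=\lambda$ for all $y\in L$;
\item[(c)] $(a[W_w],t_i(\cdot,w))$ is $(\sigma_i|W_w)$-positive for all $w\in X$;
\item[(d)] $\sigma_i$ is constant near each point of $Z$, and $t_i$ is continuous at each point of $W\cap(Z\times Z)$.
\end{itemize}}

For $i=0$, take $\sigma_0\equiv0$ and $t_0\equiv\lambda$, and apply Lemma~\ref{start}. Suppose $\sigma_{i-1}$ and $t_{i-1}$ have been found. For $y\in X_i$ and $(y,w)\in W$, let $m_c(y,w)$ be the numbers given by Lemma~\ref{step} for the point $y$ of the window $W_w$. Put
\[
M_c(y)=\sum_w\mu(y,w)\,m_c(y,w)\qquad(y\in X_i).
\]
By (a) and Lemma~\ref{step}(1), $\frac1r\sum_cm_c(y,w)<\lambda$. Then \eqref{amen} gives $\frac1r\sum_cM_c(y)<\lambda$. Thus the sets $P_c=\{y\in X_i:M_c(y)<\lambda\}$ cover $X_i$.

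Let $z\in Z\cap X_i$. Then $z$ is interior to $X_i$, and its whole orbit lies in $Z$. By Claim~1, (d) and the last assertion of Lemma~\ref{step}, $m_c$ is continuous at each $(z,w)\in W$. Claim~1 for $W^{-1}$ then shows that $M_c$ is continuous at $z$. Therefore $z$ is interior to some $P_c$.

By (D2), we can cover $Z\cap X_i$ by a sequence of open $Z$-clopen sets $O_k$ with $O_k\subseteq P_{c_k}$. The open sets $O_k\setminus\bigcup_{l<k}\overline{O_l}$ are disjoint and still cover $Z\cap X_i$. Let $\sigma_i=c_k$ on the $k$th of them. At every other $y\in X_i$, let $\sigma_i(y)$ be the least $c$ with $y\in P_c$. For $y\in X_i$, $(y,w)\in W$ and $c=\sigma_i(y)$, define
\begin{equation}\label{lend}
t_i(y,w)=m_c(y,w)+\lambda-M_c(y).
\end{equation}
For $y\notin X_i$, keep the values of $\sigma_{i-1}$ and $t_{i-1}$.

Condition (a) is clear, and (b) follows by averaging \eqref{lend} against $\mu(y,\cdot)$. Each window contains at most one point of $X_i$, and $t_i(y,w)>m_c(y,w)$, so Lemma~\ref{step}(2) gives (c). We arranged (d) at points of $Z\cap X_i$. Every other point of $Z$ has a neighborhood missing $X_i$, where nothing has changed. This proves Claim~2.

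\vskip 4pt
Now fix $c\ge1$ and let $S=\sigma_N^{-1}(c)$, which is a subset of $L$. Let $\zeta\in\ell^2(S)$ be finitely supported. For $w\in X$, put $\zeta_w(y)=\mu(y,w)^{1/2}\zeta(y)$, a vector supported in $W_w\cap S$. By (c) and Lemma~\ref{finish},
\[
|\ip{a\zeta_w,\zeta_w}|\le2\sum_yt_N(y,w)\,\mu(y,w)\,|\zeta(y)|^2 .
\]
Sum over $w$ and use (b). The result is $|\ip{a'\zeta,\zeta}|\le2\lambda\norm\zeta^2$, where
\[
a'(y,z)=\Phi(y,z)\,a(y,z)\qquad\text{and}\qquad\Phi(y,z)=\sum_w\mu(y,w)^{1/2}\mu(z,w)^{1/2}.
\]
For $(y,z)\in C$, \eqref{amen} gives
\[
0\le1-\Phi(y,z)=\tfrac12\sum_w\big(\mu(y,w)^{1/2}-\mu(z,w)^{1/2}\big)^2\le\eta .
\]
By Schur's test, $\norm{a-a'}\le\eta\norm a_1$. Hence $\norm{a[S]}\le2\lambda+\eta\norm a_1$.

Let $U_c=(X\setminus F)\cup\intr\sigma_N^{-1}(c)$. These sets cover $Z$ by (a) and (d). The rows and columns of $a$ indexed by $X\setminus F$ vanish, so \eqref{goal} holds.
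\end{proof}

Applying Proposition~\ref{zero} to each of the sets given by Lemma~\ref{layers}, we obtain the paving theorem.

\begin{theorem}\label{paving}
Let $(A,D)$ be a separable nuclear $C^*$-diagonal, let $a\in A$ be a self-adjoint contraction with $E(a)=0$, and let $0<\eps\le1$. Every open set $Y\subseteq\hat D$ with $\dim Y\le d<\infty$ is covered by
\[
r=(d+1)\lceil20\eps^{-2}\rceil
\]
open sets $U$ with $\norm{a[U]}\le\eps$. In particular, if $\dim\hat D\le d$, then $a$ is $(r,\eps)$-pavable.
\end{theorem}

\section{The Multiplier Inclusion}

In this section we show that large dimension prevents paving, and then characterize the extension property for $(M(A),M(D))$. We first note that any continuous family of matrices can be placed along a piece of an orbit.

\begin{lemma}\label{tower}
Let $x_1,\dots,x_n$ be distinct points of one orbit, lying in an open set $\Omega\subseteq X$. There are a compact neighborhood $V$ of $x_1$ and bisections $\theta_1,\dots,\theta_n$, mapping $V$ onto disjoint subsets of $\Omega$, with the following property. For each continuous map $T$ from $V$ to the unit ball of $M_n(\bbC)$, there is a contraction $a\in A_c$ such that $a=1_\Omega a1_\Omega$ and, in suitable bases,
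\[
a[\{\theta_1(v),\dots,\theta_n(v)\}]=T(v)\qquad(v\in V).
\]
If each $T(v)$ is Hermitian with zero diagonal, we may take $a=a^*$ and $E(a)=0$.
\end{lemma}

\begin{proof}
Choose bisections with $\theta_i(x_1)=x_i$, having a common domain $O$ and disjoint ranges in $\Omega$, over which the line bundle is trivial. Let $V\subseteq O$ be a compact neighborhood of $x_1$. Choose $n_i\in A_c$, supported in the graph of $\theta_i$, of modulus at most $1$, and of modulus $1$ over $V$. By Tietze's theorem, $T$ extends continuously to $X$ with values in the same compact convex set of matrices. Put $a=\sum_{i,j}n_iT_{ij}n_j^*$. Since $\sum n_in_i^*\le1$, this is a contraction, and the vectors $n_i\delta_v$ form the required basis.
\end{proof}

The idea of the next proof is to let the matrix $T(v)$ guess how its indices will be colored. A coincidence theorem then provides a point where the guess is right.

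\begin{proposition}\label{obstruction}
Let $r\in\bbN$, let $\Omega\subseteq X$ be open, and let $x\in\Omega$. Suppose $\Omega$ contains at least $17r$ points of the orbit of $x$, and every compact neighborhood of $x$ has dimension at least $17r^2$. Then there is a self-adjoint contraction $a\in A_c$, with $a=1_\Omega a1_\Omega$ and $E(a)=0$, which is not $(r,1/2)$-pavable.
\end{proposition}

\begin{proof}
Put $n=17r$, and take $V$ and $\theta_1,\dots,\theta_n$ from Lemma~\ref{tower} with $x_1=x$. Then $\dim V\ge nr$. The following is Holszty\'nski's theorem on universal maps~\cite{Ho}.

\claim{1}{There is a continuous $f:V\to[0,1]^{nr}$ such that every continuous $g:V\to[0,1]^{nr}$ agrees with $f$ at some point.}

Take $nr$ pairs $(A_k,B_k)$ as in (D3), and choose continuous $f_k:V\to[0,1]$ equal to $0$ on $A_k$ and to $1$ on $B_k$. If $g$ takes values in $(0,1)^{nr}$, then $\{f_k=g_k\}$ separates $A_k$ from $B_k$, so these sets have a common point. The general case follows by approximation and compactness of $V$. This proves the claim.

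\vskip 4pt
Index the coordinates by pairs $(i,c)$ with $i\le n$ and $c\le r$. Let $u(v)$ be the $n\times r$ matrix with entries $f_{ic}(v)^{1/2}$. With $s=\sqrt{17}$, define
\[
Q=uu^*(s+uu^*)^{-1}\qquad\text{and}\qquad T=Q-Q_0 ,
\]
where $Q_0$ is the diagonal part of $Q$. Both $Q$ and $Q_0$ lie between $0$ and $1$, so $T$ is a continuous family of Hermitian contractions with zero diagonal. Let $a$ be given by Lemma~\ref{tower}.

Suppose $U_1,\dots,U_r$ is an open cover of $X$, with subordinate partition of unity $(g_c)$. By the claim, there is $v\in V$ with $f_{ic}(v)=g_c(\theta_i(v))$ for all $i$ and $c$. We work at this $v$. The rows of $u$ are unit vectors, and $Q\le uu^*/s$, so $Q_0\le1/s$. Some column $u_c$ of $u$ has $\norm{u_c}^2\ge n/r=s^2$, and it is supported on $\{i:\theta_i(v)\in U_c\}$. Since
\[
u^*Qu=(u^*u)^2(s+u^*u)^{-1}\ge u^*u-s ,
\]
we have $\ip{Qu_c,u_c}\ge\norm{u_c}^2-s\ge(1-1/s)\norm{u_c}^2$. Therefore
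\[
\norm{a[U_c]}\ge\frac{\ip{Tu_c,u_c}}{\norm{u_c}^2}\ge1-\frac2{\sqrt{17}}>\frac12 .\qedhere
\]
\end{proof}

When $A=D$, the extension property holds whatever the dimension of $X$. So a converse to Theorem~\ref{paving} requires a hypothesis on orbits.

\begin{definition}
$(A,D)$ has \textit{large orbits at infinity} if, for each compact $C\subseteq X$ and $n\in\bbN$, there is a compact $C'\supseteq C$ such that the orbit of each $x\notin C'$ has at least $n$ points outside $C$.
\end{definition}

This holds with $C'=C$ when no orbit is relatively compact. It also holds for every free action of an infinite group: take $C'=\bigcup_{g\in\Gamma_0}g^{-1}C$, where $\Gamma_0$ is a set of $n$ group elements including the identity.

\begin{theorem}\label{main}
Let $(A,D)$ be a separable $C^*$-diagonal with $A$ non-unital, and consider the following conditions.
\begin{itemize}
\item[(i)] $\hat D\setminus C$ is finite dimensional for some compact set $C$.
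\item[(ii)] $(M(A),M(D))$ has the extension property.
\end{itemize}
If $A$ is nuclear, then \textup{(i)} implies \textup{(ii)}. If $(A,D)$ has large orbits at infinity, then \textup{(ii)} implies \textup{(i)}, and $(M(A),M(D))$ is not regular.
\end{theorem}

\begin{proof}
Suppose $A$ is nuclear and $\dim(X\setminus C_0)\le d$, with $C_0$ compact. Let $a\in M(A)$ be a self-adjoint contraction with $E(a)=0$, and let $0<\eps\le1$. If $e\in C_c(X)$ and $0\le e\le1$, then $ae$ and $eae$ belong to $A$, and $eae$ has the same compression as $a$ to any set on which $e=1$. Since $C_c(X)$ contains an approximate unit for $A$, we may choose compact sets $C_k$ exhausting $X$ with
\begin{equation}\label{tail}
C_k\subseteq\intr C_{k+1}\qquad\text{and}\qquad\norm{1_{X\setminus C_{k+1}}\,a\,1_{C_k}}\le2^{-k}\eps\qquad(k\ge0).
\end{equation}

The relatively compact open sets $Y_k=(\intr C_{k+1})\setminus C_{k-1}$, for $k\ge1$, cover $X\setminus C_0$. Put $r=(d+1)\lceil20\eps^{-2}\rceil$. By Theorem~\ref{paving}, $Y_k$ is the union of open sets $U_{k,1},\dots,U_{k,r}$ with $\norm{a[U_{k,c}]}\le\eps$. Fix $c$ and a residue class modulo $3$, and let $U$ be the union of the $U_{k,c}$ with $k$ in that class. If $l\ge k+3$, then $Y_k\subseteq C_{k+1}$ and $Y_l\cap C_{k+2}=\emptyset$. So \eqref{tail} gives
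\[
\norm{a[U]}\le\eps+2\sum_{k\ge1}2^{-k-1}\eps=2\eps .
\]
Thus $3r$ open sets suffice to pave $a$ over $X\setminus C_0$.

An orbit is countable, so it has dimension $0$. By Proposition~\ref{zero}, each point of $C_0$ therefore has an open neighborhood $U$ with $\norm{a[U]}\le\eps$. Finitely many of these cover $C_0$, and Fact~\ref{anderson} gives (ii).

\vskip 4pt
For the rest of the proof, assume large orbits at infinity, and fix compact sets $C_k$ whose interiors increase to $X$. Suppose (i) fails. We choose relatively compact open sets $\Omega_k$ recursively. Let $C$ be the union of $C_k$ and the closures of $\Omega_1,\dots,\Omega_{k-1}$, and let $C'$ correspond to $C$ and $n=17k$. As $X\setminus C'$ is infinite dimensional, (D1) gives a point $x\notin C'$ all of whose compact neighborhoods have dimension at least $17k^2$. Let $\Omega_k\subseteq X\setminus C$ contain $17k$ points of the orbit of $x$, including $x$. Proposition~\ref{obstruction} gives $a_k=1_{\Omega_k}a_k1_{\Omega_k}$ which is not $(k,1/2)$-pavable.

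The sets $\Omega_k$ are disjoint, and only finitely many meet a given compact set. Hence $a=\sum_ka_k$ converges strictly to a self-adjoint contraction in $M(A)$ with $E(a)=0$. Since $a[\Omega_k]=a_k[\Omega_k]$, there is no $k$ for which $a$ is $(k,1/2)$-pavable. By Fact~\ref{anderson}, (ii) fails.

\vskip 4pt
Finally we consider regularity. As $A$ is not unital, $X$ is not compact, so we can choose $\Omega_k$ in the same way, now requiring only that it contain $17k$ points of one orbit. By Lemma~\ref{tower}, there is a contraction $a=\sum_ka_k\in M(A)$ whose compressions include the unitary Fourier matrices of all orders $17k$.

Let $n$ be a normalizer of $(M(A),M(D))$ and let $y\in X$. The projection onto $\bbC\delta_y$ is a strong limit of contractions in $D$, so $n1_{\{y\}}n^*$ is diagonal and has rank at most one. Thus each column of $n$ has at most one non-zero entry. If $b$ is a sum of $m$ normalizers, comparing a column of $b$ with one of a Fourier matrix gives $\norm{a-b}^2\ge1-m/(17k)$ for all $k$. So $a$ is at distance $1$ from the span of the normalizers.
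\end{proof}

\begin{corollary}\label{stable}
Let $(A,D)$ be a separable nuclear $C^*$-diagonal.
\begin{enumerate}
\item $(M(A\otimes\K),M(D\otimes c_0))$ has the extension property if and only if $\dim\hat D<\infty$.
\item If $A$ is simple and non-unital, then $(M(A),M(D))$ has the extension property if and only if $\dim\hat D<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
1) The spectrum is $X\times\bbN$. No orbit is relatively compact, and the complement of each compact set contains a copy of $X$.

2) Every orbit is dense in the non-compact space $X$, so none is relatively compact. For compact $C$, the saturation of $X\setminus C$ is $X$, and so $\dim(X\setminus C)=\dim X$ by (D1).
\end{proof}

\begin{corollary}\label{actions}
Let a countably infinite amenable group $\Gamma$ act freely on a second countable, locally compact, non-compact Hausdorff space $X$. Then $(M(C_0(X)\rtimes\Gamma),C_b(X))$ is not regular, and it has the extension property if and only if $X$ is finite dimensional outside some compact set.
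\end{corollary}

\section{Examples}

We first apply Theorem~\ref{main} to two classes of diagonals, and then examine how far the hypotheses and bounds of Theorem~\ref{paving} can be improved.

\begin{example}
Here is the test case from the end of~\cite{Pi}. Let $X$ be a second countable, locally compact, non-compact abelian group, let $\Gamma$ be the subgroup generated by $x_0\in X$, and let $A=C_0(X)\rtimes\Gamma$ and $D=C_0(X)$.

Suppose $x_0$ has infinite order. By homogeneity and (D1), every non-empty open subset of $X$ has the same dimension as $X$. Corollary~\ref{actions} shows that $(M(A),M(D))$ is not regular, and that it has the extension property exactly when $\dim X<\infty$. For instance, the property holds for $X=\bbR\times\bbT^n$ and fails for $X=\bbR\times\bbT^\infty$.

If $x_0$ has finite order, then $M(A)=C(\beta X)\rtimes\Gamma$. For each non-zero $g\in\Gamma$ there is a character $\chi$ of $X$ with $\chi(g)\neq1$. The identity $\chi(g+x)=\chi(g)\chi(x)$ persists on $\beta X$, so $g$ has no fixed point there. Hence $(M(A),M(D))$ is a $C^*$-diagonal, whatever the dimension of $X$.
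\end{example}

\begin{example}
Every classifiable simple $C^*$-algebra has a $C^*$-diagonal with finite dimensional spectrum, by Li~\cite{Li} in the stably finite case and by Evington and Sibbel~\cite{ES} in general. So every non-unital one has a diagonal $D$ such that $(M(A),M(D))$ has the extension property.

The choice of $D$ matters. The crossed product $A_0$ of a minimal rotation of $\bbT^\infty$ is classifiable~\cite{EN}, and $C(\bbT^\infty)$ is a diagonal in it. By Corollary~\ref{stable}, the simple algebra $A_0\otimes\K$ has one diagonal whose multiplier inclusion has the extension property and another whose multiplier inclusion does not.
\end{example}

\begin{example}\label{sharp}
The order $\eps^{-2}$ in Theorem~\ref{paving} is needed already for matrices~\cite{CEKP}. Linear growth in $d$ is also needed. Let $\bbZ/2$ act antipodally on $S^d$, and let $a\in C(S^d)\rtimes\bbZ/2$ be the unitary implementing the action. If $\norm{a[U]}<1$, then $U$ contains no antipodal pair. By the Lusternik--Schnirelmann theorem, at least $d+2$ such open sets are required to cover $S^d$. Taking the direct sum over $d$, we see that the extension property for multipliers can fail when all orbits have two points; compare~\cite{vD}.
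\end{example}

Our last example shows that Theorem~\ref{paving} and the first implication of Theorem~\ref{main} fail for non-nuclear diagonals, even exact ones. For a countable group $\Lambda$, let $\Free(\bbN^\Lambda)$ be the free part of the shift action on $\bbN^\Lambda$. We use the following case of a lemma of Marks~\cite[Lemma~2.1]{Ma}. If $S\subseteq\Free(\bbN^{\Lambda_1*\Lambda_2})$ is Borel, then there is either a continuous $\Lambda_1$-equivariant map from $\Free(\bbN^{\Lambda_1})$ into $S$, or a continuous $\Lambda_2$-equivariant map from $\Free(\bbN^{\Lambda_2})$ into the complement of $S$ in $\Free(\bbN^{\Lambda_1*\Lambda_2})$.

\begin{theorem}\label{free}
Let $\Gamma$ be a countable group containing a non-abelian free subgroup. There is a free action of $\Gamma$ on the Cantor set $X$ with the following property. For every $r\in\bbN$ and $\delta>0$, there is a self-adjoint contraction $a\in\bbC\Gamma\subseteq A:=C(X)\rtimes_{\mathrm{red}}\Gamma$ with $E(a)=0$ such that every cover of $X$ by $r$ Borel sets has a member $S$ with $\norm{a[S]}\ge1-\delta$.

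Consequently, $(M(A\otimes\K),M(C(X)\otimes c_0))$ does not have the extension property.
\end{theorem}

\begin{proof}
Let $X$ be the space of maps $\omega:(\Gamma\setminus\{e\})\times\Gamma\to\{0,1,2\}$ with $\omega(g,h)\neq\omega(g,hg)$ for all $g,h$, and let $(\gamma\omega)(g,h)=\omega(g,\gamma^{-1}h)$. This is a Cantor set. The action is free, because $(\gamma\omega)(\gamma,\gamma)=\omega(\gamma,e)\neq\omega(\gamma,\gamma)$ for $\gamma\neq e$. Fix $r$, and choose $g_1,\dots,g_r\in\Gamma$ freely generating a subgroup $F_r$.

\claim{1}{If Borel sets $S_1,\dots,S_r$ cover $X$, then some $S_i$ contains an orbit of $\ip{g_i}$.}

The corresponding statement for $\Free(\bbN^{F_r})$ follows by induction on $r$. Indeed, apply Marks's lemma to $F_r=\ip{g_r}*F_{r-1}$ and the $r$th set of the cover. Either that set contains an orbit of $\ip{g_r}$, or the other sets pull back to a cover of $\Free(\bbN^{F_{r-1}})$.

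It remains to find an $F_r$-equivariant Borel map from $\Free(\bbN^{F_r})$ to $X$. Let $Y$ be the free Borel $\Gamma$-space induced from $\Free(\bbN^{F_r})$. A Borel graph of degree at most two has a Borel $3$-coloring~\cite{KST}. So for $g\neq e$ there is a Borel map $c_g:Y\to\{0,1,2\}$ with $c_g(g^{-1}y)\neq c_g(y)$ for all $y$. The formula $\omega_y(g,h)=c_g(h^{-1}y)$ defines an equivariant Borel map $Y\to X$. Its restriction to $\Free(\bbN^{F_r})$ proves Claim~1.

\vskip 4pt
For $k\in\bbN$, define elements of $\bbC\Gamma$ by
\[
b_i=\frac1{2k}\sum_{0<|l|\le k}g_i^l\qquad\text{and}\qquad b=b_1+\dots+b_r .
\]

\claim{2}{$\norm b\le1+2r/\sqrt{2k}$.}

This is a standard estimate for free sums. The norm may be computed on $\ell^2(F_r)$. Let $p_i$ be the projection onto the span of the reduced words beginning with a non-zero power of $g_i$. Then $p_i^\perp b_ip_i^\perp=0$. The remaining words lie in distinct cosets $\ip{g_i}h$, so $\norm{b_ip_i^\perp}=(2k)^{-1/2}$. The projections $p_i$ are orthogonal, whence $\norm{\sum_ip_ib_ip_i}\le1$. Claim~2 follows.

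\vskip 4pt
The compression of $b$ to an orbit of $\ip{g_i}$ is convolution by a probability measure on $\ell^2(\bbZ)$, so it has norm $1$. By Claims~1 and~2, $a=b/\norm b$ has the stated property when $k$ is large.

Write $a_r$ for the element obtained with $\delta=1/3$. Then $\sum_ra_r\otimes e_{rr}\in M(A\otimes\K)$ is not $(r,1/2)$-pavable for any $r$, and Fact~\ref{anderson} completes the proof.
\end{proof}

By Theorem~\ref{paving}, every free Cantor action of a countable amenable group has uniform paving. This and Theorem~\ref{free} suggest the following.

\begin{question}
Does every countable non-amenable group have a free action on the Cantor set for which uniform paving fails in the reduced crossed product?
\end{question}

Example~\ref{sharp} treats the two parameters in Theorem~\ref{paving} separately, and we do not know whether they must appear as a product.

\begin{question}
Can the number of open sets in Theorem~\ref{paving} be reduced to $O(d+\eps^{-2})$?
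\end{question}

\end{document}
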